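\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Linked matroids and White's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
White conjectured that two sequences of bases of a matroid with the same multiset union are related by symmetric exchanges, and Larson found a binary counterexample. We prove that the conjecture holds for everything obtained from a binary matroid $M$ by minors, duals, direct sums and principal extensions if and only if $M$ has no $S_8$ minor. In particular, it holds for hypergraphic matroids and for unions of regular matroids. Along the way, we prove Laso\'n's common basis conjecture for regular matroids, and show that $S_8$ is its only binary obstruction.
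\end{abstract}

\section{Introduction}

A symmetric exchange trades one element of a basis for one element of another, so that both sets remain bases. White conjectured that any two sequences of bases with the same multiset union are joined by symmetric exchanges~\cite{white}. This is known for graphic matroids~\cite{farber,blasiak} and strongly base orderable matroids~\cite{lasonmichalek}, and for pairs of bases of a regular matroid~\cite{bms}. Larson disproved the conjecture with a binary matroid of rank nine~\cite{larson}, and Ercan then proved it for several further classes, among them the binary matroids with no $S_8$ minor~\cite{ercan}.

These results leave open which constructions preserve the conjecture. Series and parallel connections were treated by Shibata~\cite{shibata}. Unions, truncations and matroids induced through a bipartite graph all arise from principal extensions, which usually leave the binary matroids. We show that the behavior of the conjecture under these constructions is governed by another conjecture, proposed by Laso\'n~\cite{lason}: if $S+x$ and $S+y$ can both be partitioned into $k$ bases, then they have such partitions with a basis in common. We call a matroid linked if this holds for $k=2$ and all multisets $S$.

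We prove that White's conjecture holds throughout the class generated by a matroid $M$ if and only if $M$ is linked and satisfies the conjecture for pairs of bases. We then prove that every regular matroid is linked, and that a binary matroid is linked if and only if it has no $S_8$ minor. This decides both conjectures for the class generated by any binary matroid. We do not settle the weaker conjecture that all matroid toric ideals are generated by quadrics, and we do not know whether every real-representable matroid is linked.

Section~\ref{sec:prelims} collects definitions and known results. In Section~\ref{sec:linked}, we show that for linked matroids both conjectures reduce to the case of two bases. In Section~\ref{sec:closure}, we show that this case survives principal extensions and minors. In Section~\ref{sec:regular}, we prove that regular matroids are linked. In Section~\ref{sec:binary}, we construct the counterexamples and give the characterization.

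\section{Definitions and basic tools}\label{sec:prelims}

We recall what we need about matroids in~\ref{sec:matroids} and about M-convex sets in~\ref{sec:mconvex}. The two exchange properties that we study are introduced in~\ref{sec:properties}.

\subsection{Matroids}\label{sec:matroids}

We follow the terminology of~\cite{oxley}. Let $M$ be a matroid on $E$, let $F\subseteq E$ and let $z\notin E$. The \emph{principal extension} $M+_Fz$ has as its bases the bases $B$ of $M$, together with the sets $B-e+z$ for $e\in B\cap F$. Following Ingleton~\cite{ingleton}, a class of matroids is \emph{complete} if it is closed under isomorphism, minors, duals, direct sums and principal extensions. We write $\langle\mathcal{C}\rangle$ for the smallest complete class containing $\mathcal{C}$.

A complete class is closed under parallel extension, truncation, union and induction through a bipartite graph. It is also closed under $2$-sums: the $2$-sum along basepoints $p_1$ and $p_2$ is $((M_1\oplus M_2)+_{\{p_1,p_2\}}z)/z\setminus\{p_1,p_2\}$.

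The matroid $AG(3,2)$ consists of the eight points of $PG(3,2)$ outside a plane. Deleting one of them gives $F_7^*$, and adding a point of the plane to this copy of $F_7^*$ gives $S_8$. We use two structure theorems, both due to Seymour.

\begin{thm}[\cite{seymour}; Sections 9.3 and 13.4 in~\cite{oxley}]\label{thm:seymour}
Let $M$ be a $3$-connected regular matroid that is not graphic, cographic or isomorphic to $R_{10}$, represented in a vector space over $\F_2$. Then $E(M)$ has a partition $(X,Y)$ with $|X|,|Y|\geq 6$ such that $\spn X\cap\spn Y$ has dimension $2$. If $T$ consists of three new elements placed at the nonzero vectors of this subspace, then the matroids on $X\cup T$ and $Y\cup T$ are isomorphic to minors of $M$.
\end{thm}

\begin{thm}[Seymour; see~\cite{choewagner}]\label{thm:s8free}
Every binary matroid with no $S_8$ minor is obtained by direct sums and $2$-sums from regular matroids and copies of $F_7$, $F_7^*$ and $AG(3,2)$.
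\end{thm}

\subsection{M-convex sets}\label{sec:mconvex}

Let $\chi_a$ denote the unit vectors of $\Z^E$. A \emph{root} is a vector $\chi_a-\chi_b$ with $a\neq b$. A set $P\subset\Z^E$ is \emph{M-convex} if there is an integer submodular function $\rho$ with $\rho(\emptyset)=0$ such that
\[
P=\{v\in\Z^E: v(X)\leq\rho(X)\text{ for all }X\subseteq E,\ v(E)=\rho(E)\}.
\]
The indicator vectors of the bases of a matroid $M$ form an M-convex set $P_M$. We write $kP$ for the sum $P+\dots+P$ of $k$ copies of $P$.

For $v\in P$, the \emph{slack} $s_v(X)=\rho(X)-v(X)$ is nonnegative and submodular. We call $X$ \emph{$v$-tight} if $s_v(X)=0$. The $v$-tight sets are closed under union and intersection, and $v+\chi_a-\chi_b\in P$ if and only if every $v$-tight set containing $a$ contains $b$. To \emph{merge} two coordinates is to replace them by their sum.

\begin{thm}[see~\cite{fujishige,murota}]\label{thm:mconvex}
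Let $P$ and $Q$ be M-convex sets.
\begin{itemize}
\item[(i)] If $v,w\in P$ and $v_a>w_a$, then there is $b$ with $v_b<w_b$ such that $v-\chi_a+\chi_b$ and $w+\chi_a-\chi_b$ lie in $P$.
\item[(ii)] If $P,Q\subset\Z^E$, then $P+Q$ is M-convex, and its submodular function is the sum of those of $P$ and $Q$.
\item[(iii)] The direct sum $P\oplus Q$, the set $-P$, the translates of $P$, the image of $P$ under a merge, and any nonempty set $\{v\in P:v_z\leq c\}$ are M-convex.
\item[(iv)] Let $\emptyset=X_0\subseteq X_1\subseteq\dots\subseteq X_m=E$ be $v$-tight for some $v\in P$. The points of $P$ for which every $X_i$ is tight form a direct sum of M-convex sets on the \emph{layers} $X_i\setminus X_{i-1}$.
\end{itemize}
\end{thm}

Let $u\in P$. We say that a vector $d$ is \emph{separated at $u$ in $P$} if there is a chain of $u$-tight sets such that the restriction of $d$ to each layer is either zero or a root $\alpha$ with $u+\alpha\in P$. In that case $u+d\in P$, by Theorem~\ref{thm:mconvex}(iv). The next lemma is a form of the shortest cycle argument from matroid intersection~\cite{fujishige}.

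\begin{lemma}\label{lem:steps}
Let $P,Q\subset\Z^E$ be M-convex. Any two points of $P\cap Q$ are joined by a sequence of steps $u\mapsto u+d$ inside $P\cap Q$, where $d$ is separated at $u$ in $P$.
\end{lemma}

\begin{proof}
Let $u\neq u'$ be points of $P\cap Q$. Form a directed bipartite graph between $\{a:u'_a>u_a\}$ and $\{b:u'_b<u_b\}$, with an arc $a\to b$ if $u+\chi_a-\chi_b\in P$, and an arc $b\to a$ if $u+\chi_a-\chi_b\in Q$. By Theorem~\ref{thm:mconvex}(i), every vertex has an outgoing arc. Take a shortest directed cycle $a_1,b_1,\dots,a_m,b_m$, and let $d=\sum_i(\chi_{a_i}-\chi_{b_i})$.

There is no arc $a_i\to b_j$ with $i\neq j$. Hence the smallest $u$-tight set $X_i$ of $P$ containing $a_1,\dots,a_i$ contains $b_j$ exactly when $j\leq i$. It contains no $a_j$ with $j>i$, since it would then contain $b_j$. So $d$ is separated at $u$ in $P$. The arcs $b_i\to a_{i+1}$ show in the same way that $d$ is separated at $u$ in $Q$. Thus $u+d\in P\cap Q$, and $u+d$ is closer to $u'$ than $u$ is in the $\ell_1$ norm.
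\end{proof}

\subsection{Exchange properties}\label{sec:properties}

An \emph{exchange} replaces a pair $(v,w)\in P^2$ by a pair $(v+\alpha,w-\alpha)\in P^2$, where $\alpha$ is a root. For $P=P_M$ this is a symmetric exchange. We say that $M$ \emph{satisfies White's conjecture} if, for every $k$, any two sequences in $P_M^k$ with the same sum are joined by exchanges, each applied to two entries. This is the strongest of the three versions in~\cite{white}.

\begin{defi}
An M-convex set $P$ is \emph{exchange-connected} if any two ordered pairs in $P^2$ with the same sum are joined by exchanges. It is \emph{linked} if, whenever $\alpha$ is a root and $u,u+\alpha\in 2P$, there are $v,w\in P$ with $v+w=u$ and $v+\alpha\in P$. We apply both terms to a matroid $M$ through $P_M$.
\end{defi}

For matroids we use the following language. An \emph{instance} $(S,x,y)$ consists of a multiset $S$ and two elements $x$ and $y$ such that $S+x$ and $S+y$ can each be partitioned into two bases. A \emph{solution} is a partition $S=A\sqcup B$ such that $A+x$, $A+y$ and $B$ are bases. A matroid is linked if and only if every instance has a solution.

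\begin{thm}[B\'erczi, M\'atrav\"olgyi and Schwarcz~\cite{bms}]\label{thm:bms}
Every regular matroid is exchange-connected.
\end{thm}

\section{Linked sets}\label{sec:linked}

We first extend the defining property of a linked set from one root to several, and then pass from two summands to any number.

\begin{lemma}\label{lem:multi}
Let $P$ be linked, and let $d$ be separated at $u$ in $2P$. Then there are $v,w\in P$ with $v+w=u$ and $v+d\in P$.
\end{lemma}

\begin{proof}
Take a chain of $u$-tight sets that separates $d$, and let $F$ be the set of points of $P$ for which the chain is tight. Whenever $u=v+w$ with $v,w\in P$, both $v$ and $w$ lie in $F$. For each layer, choose such a decomposition, with $v+\alpha\in P$ if $d$ restricts to a root $\alpha$ on that layer. Then $v+\alpha\in F$ as well. Since $F$ is a direct sum over the layers, we may combine the restrictions of these decompositions into a single one, and it has $v+d\in F$.
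\end{proof}

\begin{thm}\label{thm:longer}
Let $P$ be linked and let $k\geq 2$.
\begin{itemize}
\item[(i)] Any two sequences in $P^k$ with the same sum are joined by moves that replace two entries by two points of $P$ with the same sum.
\item[(ii)] If $\alpha$ is a root and $u,u+\alpha\in kP$, then $u=v_1+\dots+v_k$ for some $v_i\in P$ with $v_1+\alpha\in P$.
\end{itemize}
\end{thm}

\begin{proof}
Both statements are clear for $k=2$. We take $k\geq 3$ and use induction.

For (i), let $u$ be the common sum and let $Q=u-(k-2)P$. The sum $m$ of the first two entries of a sequence lies in $2P\cap Q$, and all sequences with the same $m$ are joined, by induction. By Lemma~\ref{lem:steps}, it is enough to join some sequence with value $m$ to some sequence with value $m+d$, where $m,m+d\in 2P\cap Q$ and $d$ is separated at $m$ in $2P$. Lemma~\ref{lem:multi} gives such sequences beginning with $(v,w)$ and $(v+d,w)$. They share their second entry, so they are joined by induction.

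For (ii), keep this $Q$. The set $Q\cup(Q+\alpha)=Q+\{0,\alpha\}$ is M-convex, and $2P$ meets both $Q$ and $Q+\alpha$. By Lemma~\ref{lem:steps}, there are $m\in 2P\cap Q$ and $m+d\in 2P\cap(Q+\alpha)$, with $d$ zero or separated at $m$ in $2P$. Write $m=v+w$ with $v+d\in P$. Then $u-w$ and $u-w+\alpha$ both lie in $(k-1)P$, and induction applies.
\end{proof}

Part (ii) contains Laso\'n's conjecture for every $k$. Part (i) has the following consequence.

\begin{cor}\label{cor:white}
A linked, exchange-connected matroid satisfies White's conjecture.
\end{cor}

\section{Closure operations}\label{sec:closure}

Each of our two properties is plainly preserved by direct sums, negation, translation, and adding or removing a constant coordinate. Here we treat merges and coordinate bounds, and deduce that both properties pass to complete classes.

\begin{lemma}\label{lem:merge}
Let $\pi$ merge two coordinates. If $P$ is linked, then so is $\pi P$. If $P$ is linked and exchange-connected, then so is $\pi P$.
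\end{lemma}

\begin{proof}
Let $\beta$ be a root spanning the kernel of $\pi$. Suppose that $\bar u,\bar u+\bar\alpha\in 2\pi P$, where $\bar\alpha$ is a root. Lift these points to $u,u'\in 2P$, and lift $\bar\alpha$ to a root $\alpha$. Then $u'=u+\alpha+j\beta$ for an integer $j$. The M-convex set
\[
Q=u+\{0,\alpha\}+\{i\beta:|i|\leq|j|\}
\]
contains $u$ and $u'$, and $\pi Q=\{\bar u,\bar u+\bar\alpha\}$. By Lemma~\ref{lem:steps}, there are $m\in 2P$ and $d$ separated at $m$ in $2P$ with $\pi m=\bar u$ and $\pi d=\bar\alpha$. Apply Lemma~\ref{lem:multi} and then $\pi$. This shows that $\pi P$ is linked.

Now let $P$ also be exchange-connected. Each pair in $(\pi P)^2$ with sum $\bar u$ is the image of a pair in $P^2$ with sum $u+j\beta$, and the possible $j$ form an interval of integers. For fixed $j$ these images are joined, because $\pi$ maps a root to a root or to zero. For consecutive values of $j$, since $P$ is linked, there are pairs $(v,w)$ and $(v+\beta,w)$ with the two sums, and they have the same image.
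\end{proof}

Fix $z\in E$. For $v\in P$, let $U(v)$ be the largest $v$-tight set avoiding $z$, and let $W(v)$ be the smallest $v$-tight set containing $z$. For $b\neq z$ we have
\[
v-\chi_z+\chi_b\in P\iff b\notin U(v),\qquad v+\chi_z-\chi_b\in P\iff b\in W(v).
\]
If $v,v'\in P$ differ by a root, then a $v'$-tight set has $v$-slack at most $1$. By submodularity,
\begin{equation}\label{eq:one}
s_v(U(v)\cup U(v'))\leq 1\quad\text{and}\quad s_v(W(v)\cap W(v'))\leq 1.
\end{equation}
Also, if $v,w\in P$, $z\in Y$ and $Y-z\subseteq X\subseteq E-z$, then
\begin{equation}\label{eq:gap}
s_v(X)+s_w(Y)\geq v_z-w_z,
\end{equation}
since $\rho(X)+\rho(Y)\geq\rho(X+z)+\rho(Y-z)\geq v(X+z)+w(Y-z)$.

\begin{lemma}\label{lem:bound}
Let $P'=\{v\in P:v_z\leq c\}$ be nonempty. If $P$ is linked, then so is $P'$. If $P$ is exchange-connected, then so is $P'$.
\end{lemma}

\begin{proof}
Let $P$ be linked and let $u,u+\alpha\in 2P'$. Choose $v,w\in P$ with $v+w=u$ and $v'=v+\alpha\in P$, so that $h=\max\{v_z,v'_z,w_z\}$ is as small as possible. Suppose that $h>c$.

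If $w_z=h$, then $v_z,v'_z\leq h-2$. By \eqref{eq:one} and \eqref{eq:gap}, there is $b\neq z$ in $W(v)\cap W(v')$ but not in $U(w)$. Adding $\chi_z-\chi_b$ to $v$ and $v'$, and subtracting it from $w$, lowers $h$. Otherwise we may assume, by symmetry, that $v_z=h$. Then $w_z\leq h-2$, and there is $b\neq z$ in $W(w)$ but not in $U(v)\cup U(v')$. The opposite change lowers $h$. Hence $h\leq c$, and $P'$ is linked.

Now let $P$ be exchange-connected, and take a path of exchanges in $P^2$ between two pairs in $(P')^2$. Let $h$ be the largest $z$-coordinate on the path, and suppose that $h>c$. Consider a maximal run of consecutive pairs $(v,w)$ with $v_z=h$; runs with $w_z=h$ are symmetric. On this run $w_z\leq h-2$. Call $(v-\chi_z+\chi_b,w+\chi_z-\chi_b)$ a \emph{lowering} of $(v,w)$ if $b\in W(w)\setminus(U(v)+z)$. The pairs just before and after the run are lowerings of its ends, and any two lowerings of the same pair differ by an exchange. So we can bypass the run if consecutive pairs in it have lowerings that are equal or differ by an exchange.

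Let $(v,w)$ and $(v',w')=(v+\chi_q-\chi_p,w-\chi_q+\chi_p)$ be consecutive, so that $p,q\neq z$. Write $U,U',W,W'$ for $U(v),U(v'),W(w),W(w')$. If some $b$ gives a lowering of both pairs, we are done. Otherwise $(W\cap W')-z\subseteq U\cup U'$. By \eqref{eq:one} and \eqref{eq:gap}, we then have $s_v(U\cup U')=s_w(W\cap W')=1$.

The first equality and submodularity give $s_v(U')=1$ and $s_v(U\cap U')=0$. Thus $q\in U'$ and $p\notin U'$. A $v$-tight set cannot contain $q$ without $p$, so $q\notin U$. The second equality gives $s_w(W')=1$ and $s_w(W\cup W')=0$. Thus $p\in W'$ and $q\notin W'$. A $w$-tight set cannot contain $p$ without $q$, so $q\in W$. Therefore $q$ gives a lowering of $(v,w)$, and this same pair is the lowering of $(v',w')$ given by $p$.

Bypassing all runs lowers $h$. We repeat this until $h\leq c$.
\end{proof}

By negation, Lemma~\ref{lem:bound} also holds for lower bounds.

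\begin{thm}\label{thm:complete}
The linked matroids form a complete class, and so do the matroids that are both linked and exchange-connected.
\end{thm}

\begin{proof}
The dual is given by a translate of $-P_M$, and a minor by coordinate bounds. For a principal extension, let $D=\{0\}\cup\{\chi_z-\chi_e:e\in F\}$. This is a translate of the negative of a set of unit vectors, so it is linked and exchange-connected. The set $P_M+D$ arises from $P_M\oplus D$ by merges, and its nonnegative points are the bases of $M+_Fz$. The result follows from Lemmas~\ref{lem:merge} and~\ref{lem:bound}.
\end{proof}

\section{Regular matroids}\label{sec:regular}

In this section we prove that regular matroids are linked. As in~\cite{farber,blasiak}, graphs are handled at a vertex of small degree, and as in~\cite{bms}, the general case rests on Theorem~\ref{thm:seymour}.

\subsection{Graphs and sporadic matroids}

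\begin{lemma}\label{lem:graphic}
Graphic and cographic matroids are linked.
\end{lemma}

\begin{proof}
By duality we need only consider an instance $(S,x,y)$ in a connected graph with $n$ vertices, so that $|S|=2n-3$. We seek a partition of $S$ into a spanning tree $B$ and a forest $A$ with two components that are joined by both $x$ and $y$. The case $n=2$ is trivial, and we use induction on $n$.

Suppose that a set $U$ of at least two vertices spans $2|U|-2$ edges of $S$. In any partition of $S+x$ or $S+y$ into two spanning trees, these edges form two spanning trees of $U$. We contract $U$, apply induction, and add one of these trees to each part.

We may therefore assume that every such $U$ spans at most $2|U|-3$ edges, that is, $S$ is a Laman graph. By Nash-Williams' theorem, a Laman graph with any non-loop edge added is a union of two spanning trees. So induction applies to every smaller Laman graph with any two non-loop edges.

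Suppose that a vertex $v$ has degree $2$ in $S$, with neighbors $p$ and $q$. Then $S-v$ is a Laman graph. If neither $x$ nor $y$ meets $v$, solve $(S-v,x,y)$. If only one does, say $x=vw$, assume that $w\neq p$ and solve $(S-v,pw,y)$. In both cases add $vp$ to $A$ and $vq$ to $B$. If both $x$ and $y$ meet $v$, partition $S-v$ into a spanning tree $B'$ and a two-component forest $A'$ separating $p$ from $q$. Then take $A=B'$ and $B=A'+vp+vq$.

Otherwise all degrees are at least $3$. They sum to $4n-6$, so at least six vertices have degree $3$, and one of them, $v$, meets neither $x$ nor $y$. Its neighbors can be labeled $p,q,o$ so that $S-v+pq$ is a Laman graph~\cite{laman}. Solve $(S-v+pq,x,y)$, replace $pq$ by $vp$ and $vq$, and add $vo$ to the other part.
\end{proof}

\begin{lemma}\label{lem:sporadic}
Let $M$ be $R_{10}$, $AG(3,2)$, $F_7$ or $F_7^*$. If all proper minors of $M$ are linked, then so is $M$.
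\end{lemma}

\begin{proof}
Let $(S,x,y)$ be an instance with $x\neq y$. If an element other than $x$ and $y$ has multiplicity $0$ or $2$ in $S$, we delete or contract it and solve the resulting instance. So assume that all these multiplicities are $1$.

For $R_{10}$ and $AG(3,2)$ the number of elements is twice the rank, so exactly one of $x$ and $y$ lies in $S$. We may assume that $S+x=E(M)$. Partition $E(M)$ into bases $A_0$ and $B_0$, and choose $x_0\in A_0$ and $y_0\in B_0$ such that $A_0-x_0+y_0$ is a basis. Then $(A_0-x_0,B_0)$ solves $(E(M)-x_0,x_0,y_0)$. Both matroids have doubly transitive automorphism groups, so $(S,x,y)$ has a solution too.

For $F_7$, the set $S$ is the union of two lines $\{c,a,a'\}$ and $\{c,b,b'\}$ that avoid $x$ and $y$. We take $A=\{c,a\}$. The case of $F_7^*$ follows by duality.
\end{proof}

\subsection{Three-separations}

Throughout this subsection, $M$ is a regular matroid with a partition $(X,Y)$ as in Theorem~\ref{thm:seymour}, and every regular matroid with fewer elements is linked. Let $V_X$ and $V_Y$ be the spans of $X$ and $Y$, let $\ell=V_X\cap V_Y$, and let $M_X$ and $M_Y$ be the matroids on $X\cup T$ and $Y\cup T$. These two matroids are linked. We identify $T$ with $\ell\setminus\{0\}$, and we write $Z_X$ and $Z_Y$ for the parts of a multiset $Z$ in $X$ and $Y$.

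Let $Z$ be an independent subset of $X$ such that $Z\cup T$ spans $V_X$. We call $Z$ \emph{full}, \emph{half} or \emph{skew} according as its span has codimension $0$, $1$ or $2$ in $V_X$. A half set spans exactly one point of $T$, its \emph{trace} $\tr Z$. The same terms apply in $Y$. A set $Z$ is a basis of $M$ exactly when one of $Z_X,Z_Y$ is full and the other is skew, or both are half with different traces.

For $t\in T$, let $M^t$ be obtained by also admitting as bases the sets for which $Z_X$ and $Z_Y$ are both half with trace $t$.

\begin{lemma}\label{lem:relax}
Each $M^t$ is a linked matroid.
\end{lemma}

\begin{proof}
Let $T=\{t,t_1,t_2\}$. In $P_{M_X}\oplus P_{M_Y}$, merge the two copies of $t_i$ for $i=1,2$. Fix the merged coordinates at $1$ and both copies of $t$ at $0$. The resulting M-convex set is linked, by Lemmas~\ref{lem:merge} and~\ref{lem:bound}. It consists of the sets $Z$ for which $t_1$ and $t_2$ can be distributed between $Z_X$ and $Z_Y$ so as to make both full. For two half sets, this fails only if both have trace $t_1$ or both have trace $t_2$. So these sets $Z$ are the bases of $M^t$.
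\end{proof}

An instance in $M$ is an instance in $M^t$. We call a solution in $M^t$ a \emph{$t$-solution}. If the instance has no solution in $M$, then in every $t$-solution at least one of $A+x$, $A+y$ and $B$ consists of two half sets with trace $t$.

\begin{lemma}\label{lem:halves}
Let $R$ be a multiset in $X$, or in $Y$, that has a partition into two half sets. Either $R$ has a partition into a full set and a skew set, or there is $t\in T$ such that in every partition into two half sets both traces are $t$.
\end{lemma}

\begin{proof}
Suppose that $R$ has no partition of the first kind. By the matroid union theorem, applied to the matroid of $R$ and its quotient modulo $\ell$, there is $Z\subseteq R$ with
\[
|Z|>2r(Z)-\dim(\ell\cap\spn Z).
\]
Each half set meets $Z$ in at most $r(Z)$ elements, and in at most $r(Z)-1$ if $\ell\subseteq\spn Z$. Hence $Z$ spans exactly one point $t$ of $T$, and $|Z|=2r(Z)$. So both half sets span $Z$, and both have trace $t$.
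\end{proof}

For an instance $(S,x,y)$, put $\sigma_X=2\dim V_X-|S_X|$, and define $\sigma_Y$ likewise. Then $\sigma_X+\sigma_Y=5$. In a $t$-solution, $\sigma_X$ is the sum of the codimensions of $A_X$ and $B_X$.

\begin{prop}\label{prop:same}
Every instance $(S,x,y)$ with $x,y\in Y$ has a solution.
\end{prop}

\begin{proof}
Suppose not. In each $t$-solution, one of $A_X$ and $B_X$ is half with trace $t$. In particular $\sigma_X\in\{1,2,3\}$.

If $\sigma_X$ is $1$ or $3$, exactly one of $A_X$ and $B_X$ is half. So for every $t\in T$, the multiset $S_X$ has a partition into a half set with trace $t$ and a full or skew set, respectively. Fix one $t$-solution. Its half set in $X$ is paired with at most two half sets in $Y$. We replace the partition of $S_X$ by one whose trace differs from both of theirs, and obtain a solution.

Let $\sigma_X=2$. In every $t$-solution, the sets $A_X$, $B_X$, $A_Y+x$, $A_Y+y$ and $B_Y$ are half. We consider two cases.

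\begin{itemize}
\item[(a)] Suppose that one of $S_Y+x$ and $S_Y+y$, say the first, has no partition into a full and a skew set. By Lemma~\ref{lem:halves}, we can write $T=\{t_1,t_2,t_3\}$ so that $\tr(A_Y+x)=\tr B_Y=t_1$ in every $t$-solution. For $t\in\{t_2,t_3\}$, neither $A_X$ nor $B_X$ then has trace $t_1$, and so $\tr A_X=\tr(A_Y+y)=t$. The $X$-part of a $t_2$-solution and the $Y$-part of a $t_3$-solution together form a solution.

\item[(b)] Suppose that both have such a partition. Every point of $T$ occurs as a trace in a partition of $S_X$ into half sets. By Lemma~\ref{lem:halves}, we have $S_X=K\sqcup L$ with $K$ skew and $L$ full.

Choose a real representation of the regular matroid $M_X$. Let $\varphi$ be the projection onto the plane spanned by $T$ along the span of $K$, and let $(\delta_b)_{b\in L}$ be the basis dual to $L$. The linear map $\varphi$ has trace $2$, so $\sum_b\delta_b(\varphi b)=2$, and $\delta_b(\varphi b)\neq0$ for some $b$. The span of $K+b$ meets the plane in the line through $\varphi b$, while the span of $L-b$ does not contain $\varphi b$. Hence $K+b$ and $L-b$ are half sets with different traces, say $t_1$ and $t_2$.

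By the assumption of this case, $(S_Y+t_1+t_2,x,y)$ is an instance in $M_Y$. Take a solution. If $t_1$ and $t_2$ lie in the same part, replace them by $L$ and add $K$ to the other part. If not, replace $t_1$ by $K+b$ and $t_2$ by $L-b$. This gives a solution in $M$.
\end{itemize}
Both cases contradict our assumption.
\end{proof}

Now let $x\in X$ and $y\in Y$, and suppose that $\sigma_X=2$. In a $t$-solution, one of $A_X$ and $A_Y$ is half and the other is skew. This leaves two shapes.
\[
\begin{array}{c|ccc|ccc}
 & A_X & A_X+x & B_X & A_Y & A_Y+y & B_Y\\ \hline
\mathrm{I} & \text{half} & \text{full} & \text{half} & \text{skew} & \text{half} & \text{half}\\
\mathrm{II} & \text{skew} & \text{half} & \text{full} & \text{half} & \text{full} & \text{skew}
\end{array}
\]
We record the traces on each side separately. Let $\Pi_X$ be the set of pairs $(\tr A_X,\tr B_X)$ over all partitions of $S_X$ of shape I, and let $\Sigma_X$ be the set of points $\tr(A_X+x)$ over those of shape II. Let $\Pi_Y$ be the set of pairs $(\tr(A_Y+y),\tr B_Y)$ over all partitions of $S_Y$ of shape I, and let $\Sigma_Y$ be the set of points $\tr A_Y$ over those of shape II.

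\begin{lemma}\label{lem:sides}
Let $(\Pi,\Sigma)$ be $(\Pi_X,\Sigma_X)$ or $(\Pi_Y,\Sigma_Y)$.
\begin{itemize}
\item[(i)] If $\Pi$ contains a pair with distinct entries, then $\Sigma\neq\emptyset$.
\item[(ii)] If $p\in\Sigma$ and $t\in T-p$, then $\Pi$ contains a pair $(\tau,\tau')$ with $\tau\neq p$ and $\tau'\neq t$.
\end{itemize}
Suppose further that $\Sigma=\{p\}$, and write $T=\{p,t_1,t_2\}$.
\begin{itemize}
\item[(iii)] If $\Pi$ contains a pair with second entry other than $p$, then for each $i\in\{1,2\}$ it contains a pair $(\tau,\tau')$ with $\tau\neq t_i$ and $\tau'\neq p$.
\item[(iv)] Some pair in $\Pi$ differs in both entries from $(t_1,t_2)$, or differs in both entries from $(t_2,t_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By a summand of a vector in an independent set, we mean an element that occurs in its expansion.

(i) Take a partition of shape I with distinct traces. In $X$, some summand of $\tr A_X$ in $A_X$ lies outside $\spn B_X$, and we move it to $B_X$. In $Y$, some summand of $\tr B_Y$ in $B_Y$ lies outside $\spn(A_Y+y)$, and we move it to $A_Y$. In each case the result has shape II.

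(ii) Take a partition of shape II with trace $p$. In $X$, some summand $b$ of $t$ in $B_X$ lies outside $\spn(A_X+x)=\spn(A_X+p)$. Then $(A_X+b,B_X-b)$ has shape I and the required traces. In $Y$, some summand $a$ of $p$ in $A_Y$ lies outside $\spn(B_Y+t)$. Then $(A_Y-a,B_Y+a)$ has shape I, and $\tr(B_Y+a)\neq t$. Also $\tr(A_Y-a+y)\neq p$, since $y\notin\spn A_Y=\spn(A_Y-a+p)$.

(iii) In $X$, consider $(S_X+p,x,t_i)$. The given pair provides the bases $A_X+x$ and $B_X+p$, and a partition of shape II provides the bases $A_X+p+t_i$ and $B_X$. So this is an instance in $M_X$, and we take a solution $(A,B)$. If $p\in A$, removing $p$ leaves a partition of shape II with trace other than $p$, which is impossible. So $p\in B$, and removing it gives the required pair.

In $Y$, consider $(S_Y+t_i+p,p,y)$. The given pair provides the bases $A_Y+t_i+p$ and $B_Y+p$, and a partition of shape II provides the bases $A_Y+y$ and $B_Y+t_i+p$. In a solution $(A,B)$ in $M_Y$, we must have $p\in B$. If also $t_i\in B$, we obtain a point of $\Sigma_Y$ other than $p$. So $t_i\in A$, and removing $t_i$ and $p$ gives the required pair.

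(iv) In $Y$, consider $(S_Y+t_1+t_2,p,y)$. A partition of shape II provides the bases $A_Y+t_1$ and $B_Y+t_2+p$, and also the bases $A_Y+y$ and $B_Y+t_1+t_2$. Take a solution $(A,B)$ in $M_Y$. The points $t_1$ and $t_2$ are not both in $A$, as $A+p$ is independent. They are not both in $B$, as this would give a point of $\Sigma_Y$ other than $p$. So one lies in each part, and removing them gives the required pair.

In $X$, take a vector $e_0$ outside $V_X$, and put $e_i=e_0+t_i$ for $i=1,2$. The binary matroid on $X\cup\{e_0,e_1,e_2\}$ is a restriction of the generalized parallel connection of $M_X$ and $M(K_4)$ along $T$. It is therefore regular~\cite{oxley}, and it is linked because it is smaller than $M$. Consider $(S_X+e_0+e_1+e_2,x,e_0)$. A partition of shape II provides the bases $A_X+x+e_0+e_1$ and $B_X+e_2$, and also the bases $A_X+e_0+e_1+e_2$ and $B_X+e_0$.

Take a solution $(A,B)$. Then $e_0\in B$, and $A$ contains $e_1$ or $e_2$ because $A+x$ is spanning. If $A$ contains both, then $A_X$ is skew, $A_X+p+x$ is a basis of $V_X$ and $B_X$ is full. This gives a point of $\Sigma_X$ other than $p$. So we may assume that $e_1\in A$ and $e_2\in B$. Then $A_X+x$, $A_X+t_1$ and $B_X+t_2$ are bases of $V_X$, which gives a pair differing in both entries from $(t_1,t_2)$.
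\end{proof}

\begin{prop}\label{prop:opposite}
Every instance $(S,x,y)$ with $x\in X$ and $y\in Y$ has a solution.
\end{prop}

\begin{proof}
Suppose not. In a $t$-solution neither $A_X$ nor $A_Y$ is full, so $\sigma_X,\sigma_Y\geq1$. By symmetry, we may assume that $\sigma_X\leq2$.

If $\sigma_X=1$, then $A_X$ is half, $B_X$ is full, and $A_Y$ and $B_Y$ are skew. So every $t$-solution has $\tr A_X=\tr(A_Y+y)=t$. We obtain a solution by combining the $X$-part for one value of $t$ with the $Y$-part for another.

Let $\sigma_X=2$. The absence of a solution gives (N) below, and the $t$-solutions give (R).
\begin{itemize}
\item[(N)] Every pair in $\Pi_X$ agrees with every pair in $\Pi_Y$ in some position, and every point of $\Sigma_X$ equals every point of $\Sigma_Y$.
\item[(R)] For each $t\in T$, either $t\in\Sigma_X\cap\Sigma_Y$, or there are pairs in $\Pi_X$ and $\Pi_Y$ that agree only in positions where both have the entry $t$.
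\end{itemize}
These statements and Lemma~\ref{lem:sides} are symmetric in the two sides, which we now call $1$ and $2$ in either order.

Suppose that $\Sigma_1=\emptyset$. By Lemma~\ref{lem:sides}(i), every pair in $\Pi_1$ has equal entries. By (N) and (R), the set $\Pi_1$ contains $(t,t)$ for all three points $t$, and $\Pi_2\neq\emptyset$. No pair agrees with all three of these, contrary to (N). Hence $\Sigma_1=\Sigma_2=\{p\}$. Write $T=\{p,t_1,t_2\}$.

By (R) for $t_1$, one side, say $\Pi_1$, contains a pair with second entry other than $p$. By Lemma~\ref{lem:sides}(iii) and (N), the set $\Pi_2$ contains neither $(t_1,p)$ nor $(t_2,p)$. By Lemma~\ref{lem:sides}(ii), it then contains pairs $(a,t_1)$ and $(b,t_2)$ with $a,b\in\{t_1,t_2\}$. The same argument now applies with the sides exchanged. By (N), the two pairs that it yields in $\Pi_1$ are $(b,t_1)$ and $(a,t_2)$.

If $a=b$, Lemma~\ref{lem:sides}(iii) gives a pair in $\Pi_1$ with first entry other than $a$. It cannot agree with both $(a,t_1)$ and $(a,t_2)$. If $a\neq b$, one of the two sides contains both $(t_1,t_2)$ and $(t_2,t_1)$. Then Lemma~\ref{lem:sides}(iv) for the other side contradicts (N).
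\end{proof}

\begin{thm}\label{thm:regular}
Every regular matroid is linked.
\end{thm}

\begin{proof}
Let $M$ be a counterexample with the fewest elements. By Theorem~\ref{thm:complete}, it is not a direct sum or a $2$-sum of proper minors, so it is $3$-connected. By Lemmas~\ref{lem:graphic} and~\ref{lem:sporadic}, it is not graphic, cographic or $R_{10}$. So Theorem~\ref{thm:seymour} applies, and Propositions~\ref{prop:same} and~\ref{prop:opposite} show that every instance has a solution.
\end{proof}

\section{Binary matroids and complete classes}\label{sec:binary}

We now show that being linked is necessary as well as sufficient. Our construction arranges three blocks in a cycle, as Larson's example does~\cite{larson}.

\begin{prop}\label{prop:cycle}
If $M$ is not linked, then $\langle M\rangle$ contains a matroid that is not exchange-connected, even if pairs of bases are taken to be unordered.
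\end{prop}

\begin{proof}
Let $(S,x,y)$ be an instance with no solution. After parallel extensions and deletions, we may assume that it lies in a matroid $N$ of rank $r$ whose ground set is the disjoint union $S\sqcup\{x,y\}$. Take three copies $N_i$, indexed modulo $3$. In their direct sum, add an element $z_i$ by principal extension on $\{x_i,y_{i+1}\}$ for each $i$, and delete all $x_i$ and $y_i$. The resulting matroid $N'$ has rank $3r$ and $6r$ elements. A set is a basis of $N'$ exactly when replacing each $z_i$ in it by $x_i$ or $y_{i+1}$, in some way, gives a basis of $N_1\oplus N_2\oplus N_3$.

Consider a partition of $N'$ into two bases, and make such replacements in both. Each $N_i$ receives $2r$ elements, hence exactly one of $x_i$ and $y_i$. So either every $z_i$ is replaced by $x_i$, or every $z_i$ is replaced by $y_{i+1}$. Partitions of both types exist, as $(S,x,y)$ is an instance.

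In either type, each $S_i$ is divided into a basis $B_i$ of $N_i$ and a set $A_i$ of size $r-1$. In the first type every $A_i+x_i$ is a basis, and in the second every $A_i+y_i$ is. Since the instance has no solution, two partitions of different types divide each of $S_1$, $S_2$ and $S_3$ differently. A symmetric exchange moves only two elements, so it cannot change the type.
\end{proof}

\begin{thm}\label{thm:criterion}
For a class $\mathcal{C}$ of matroids, the following are equivalent.
\begin{itemize}
\item[(i)] Every matroid in $\mathcal{C}$ is linked and exchange-connected.
\item[(ii)] Every matroid in $\langle\mathcal{C}\rangle$ satisfies White's conjecture.
\item[(iii)] Every matroid in $\langle\mathcal{C}\rangle$ is exchange-connected.
\end{itemize}
\end{thm}

\begin{proof}
Theorem~\ref{thm:complete} and Corollary~\ref{cor:white} show that (i) implies (ii). Statement (iii) is the case $k=2$ of (ii). It implies (i) by Proposition~\ref{prop:cycle}.
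\end{proof}

So in a complete class, such as the real-representable matroids, White's conjecture follows from its case of two bases. For binary matroids, the criterion comes down to one excluded minor.

\begin{lemma}\label{lem:s8}
The matroid $S_8$ is not linked.
\end{lemma}

\begin{proof}
Let $x$ and $z$ be distinct points of $AG(3,2)\subset\F_2^4$, let $S=AG(3,2)-z$, and let $y$ be the vector sum of $x$ and $z$. Then $S\cup\{y\}$ represents $S_8$. In $AG(3,2)$ the complement of a basis is a basis. So for a triple $A\subset S$, the set $S\setminus A$ is a basis exactly when $A$ spans a hyperplane avoiding $z$. Such a hyperplane contains exactly one of $x$ and $y$, and both cases occur. Thus $(S,x,y)$ is an instance with no solution.
\end{proof}

\begin{thm}\label{thm:main}
For a binary matroid $M$, the following are equivalent.
\begin{itemize}
\item[(i)] $M$ has no $S_8$ minor.
\item[(ii)] $M$ is linked.
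\item[(iii)] Every matroid in $\langle M\rangle$ satisfies White's conjecture.
\end{itemize}
\end{thm}

\begin{proof}
We prove a cycle of implications.
\begin{itemize}
\item[(i)$\Rightarrow$(iii)] By Theorems~\ref{thm:s8free} and~\ref{thm:criterion}, it is enough to show that regular matroids, $F_7$, $F_7^*$ and $AG(3,2)$ are linked and exchange-connected. For regular matroids, this is Theorems~\ref{thm:regular} and~\ref{thm:bms}. Lemma~\ref{lem:sporadic} then shows that $F_7$ and $F_7^*$ are linked, and hence that $AG(3,2)$ is.

Exchanges between two bases take place in the minor obtained by contracting their intersection and restricting to their symmetric difference. In these three matroids, such a minor either has at most six elements and is regular, or is $AG(3,2)$ itself. In $AG(3,2)$ the complement of every basis is a basis, so exchange-connectivity is just the connectivity of the basis graph.

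\item[(iii)$\Rightarrow$(ii)] This is part of Theorem~\ref{thm:criterion}.

\item[(ii)$\Rightarrow$(i)] Minors of a linked matroid are linked by Theorem~\ref{thm:complete}, so Lemma~\ref{lem:s8} applies. \qedhere
\end{itemize}
\end{proof}

The matroid $S_8$ itself satisfies White's conjecture, as does every matroid with at most eleven elements~\cite{ercan}. So the matroids that satisfy the conjecture do not form a complete class. We end with the positive consequences.

\begin{cor}
White's conjecture, and Laso\'n's common basis conjecture for every $k\geq2$, hold in the complete class generated by the binary matroids with no $S_8$ minor. This class contains all unions of regular matroids, all matroids induced from regular matroids, all hypergraphic matroids, and the $(a,b)$-count matroids of graphs with $0\leq b\leq a$, together with their minors, duals and truncations.
\end{cor}

\begin{proof}
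By Theorems~\ref{thm:main} and~\ref{thm:complete}, every member of this class is linked and exchange-connected. Now apply Corollary~\ref{cor:white} and Theorem~\ref{thm:longer}(ii). A hypergraphic matroid is induced from the cycle matroid of a complete graph, by joining each hyperedge to the pairs that it contains~\cite{lorea}. The $(a,b)$-count matroid is the union of $b$ copies of the cycle matroid and $a-b$ copies of the bicircular matroid~\cite{whiteley}, and the latter is induced from a free matroid.
\end{proof}

\end{document}
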